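\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Criterion for the Suppression of Metallic Behavior in Two Dimensions by Local Magnetic Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity $\sigma(T)$ of a diffusive two-dimensional electron system with fluctuating local moments has been calculated to first order in the resistance, and to all orders in the moment concentration and the electron-electron interaction. If the local susceptibility of the moments diverges as $T\to0$, even logarithmically, any nonzero concentration reverses the metallic sign of $d\sigma/dT$, however strong the interaction. If the susceptibility saturates, a finite concentration is required. The reversal obeys universal bounds, and it occurs even in two-valley systems where static spin flip scattering would leave the metallic behavior intact.
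\end{abstract}
\maketitle

The conductivity $\sigma$ of many dilute two-dimensional (2D) systems rises on cooling~\cite{review}. In the diffusive regime this is attributed to the triplet interaction amplitude $\gamma$, whose effect can outweigh weak localization and the Coulomb singlet correction~\cite{AA,Fink,CCLM,PF}. Feng, Popovi\'c, and Washburn~\cite{FPW} found that local moments in a Si inversion layer produce a maximum in $\sigma(T)$ at a temperature $T_m$. Their data suggested that any amount of scattering by moments suppresses the metallic behavior as $T\to0$. The usual explanation is that spin flips at a rate $1/\tau_s\gtrsim T$ remove the triplet modes~\cite{Fink,CCLM}. It is incomplete for two reasons: (a) moments are progressively quenched on cooling, so that $1/\tau_s$ itself vanishes with $T$; and (b) with two valleys, spin flips leave three valley modes massless, and these alone keep $d\sigma/dT<0$ if $\gamma>0.83$~\cite{static}. Here we derive the suppression without assuming that any mode is removed, and find the condition under which it has no threshold.

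The dynamics of moments has been included before in their spin response~\cite{Sachdev}, in dephasing~\cite{Micklitz}, and in perturbative corrections to $\sigma$~\cite{pert}. The closest calculation is that of Burmistrov and Repin~\cite{BR}, who evaluated the interaction correction due to Zeeman-split moments to first order in their concentration. A reversal of the slope lies beyond that order. Retarded interactions have been resummed for critical bosons with many flavors, where they are antilocalizing~\cite{bosons}. Recent Hartree-Fock simulations show a downturn of $\sigma(T)$ caused by a few static moments, and it was conjectured to be generic~\cite{ZFM}. The new ingredients below are a formula for the slope with a retarded local interaction of any strength, and a lower bound on it that does not depend on $\gamma$.

We consider electrons with $n_v$ valleys, density of states $\nu_0$ per spin and valley, diffusion constant $D$, and elastic time $\tau$. The interaction amplitude is $\Gamma=-1$ in the charge channel and $\Gamma=\gamma>-1$ in the other $4n_v^2-1$ channels. As in Ref.~\cite{PF}, the bare Cooper amplitude is neglected. Paramagnetic moments of concentration $n_m$ couple through a valley-conserving exchange $J\,\mathbf S\cdot\psi^\dagger\boldsymbol\sigma\psi$. Each moment scatters in the Born approximation, but $n_mJ^2$ is arbitrary. The moments then enter only through
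\begin{equation}
\chi(\nu)=3\nu_0n_mJ^2\chi_{\rm loc}(i\nu)=\int\frac{d\mu(s)}{\nu^2+s^2},\qquad \mu\ge0,
\label{chi}
\end{equation}
where $\chi_{\rm loc}$ is their actual local susceptibility at Matsubara frequency $\nu$. At $T>0$ there may be an extra positive term at $\nu=0$. If $J$ depends on the scattering angle, $J^2$ denotes the angular average, and the forward value is $kJ^2$. We assume $0\le k\le1$, which includes contact exchange ($k=1$). The self-energy replaces a frequency $\epsilon>0$ by
\begin{equation}
\eta(\epsilon)=\epsilon+\int_0^\epsilon\chi(\nu)\,d\nu .
\end{equation}
We allow $\chi$ to diverge as $\nu^{-a}$, with $0\le a<1$. Power laws describe random singlets~\cite{BL}, and a logarithm describes moments in a spin liquid state~\cite{TDM}. Two cases are treated: (A) one valley in zero field; and (B) $n_v\ge2$, with Cooperons removed by a weak perpendicular field. Case (B) thus gets no help from weak localization.

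To first order in the resistance we write, with logarithmic accuracy,
\begin{equation}
\delta\sigma(T)=-\frac{e^2}{2\pi^2\hbar}\int_T^{1/\tau}\beta(\omega)\frac{d\omega}{\omega},
\label{beta}
\end{equation}
so that $\beta<0$ is metallic. Our results are as follows.

(i) Let $\chi$ be unbounded and equal to $\nu^{-a}$ times a slowly varying factor, with $0\le a<1/2$. Then, for every $n_m>0$ and every $\gamma$,
\begin{equation}
\liminf_{\omega\to0}\beta(\omega)\ge
\begin{cases}37/420,&\text{(A)},\\ 0.87,&\text{(B)}.\end{cases}
\label{main}
\end{equation}

(ii) Let $\chi=(T_0/T)^aF(\nu/T)$, with $F(x)\to x^{-a}$ at large $x$ and $1/2<a<1$. Then, for every $n_m>0$ and every $\gamma$, the logarithm is replaced at $T\ll T_0$ by $\delta\sigma\propto-(T_0/T)^{2a-1}$. At $a=1/2$, $\delta\sigma\propto-\ln^2(T_0/T)$.

(iii) If $\chi(0)$ is finite, a metallic slope survives as $T\to0$ for all $n_m$ below a nonzero threshold.

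We use Finkel'stein's replica $\sigma$ model~\cite{Fink,BR,replica}, and set $e=\hbar=1$. The field is $Q=W+\Lambda\sqrt{1-W^2}$, where $\Lambda={\rm sgn}\,\epsilon$ and $W$ has components $w_{\epsilon\epsilon'}$ with $\epsilon>0>\epsilon'$. The Gaussian action is $\sum_q w^\dagger(u+M)w$, with $u=Dq^2$ and $M=E+K$. Here $E=\eta(\epsilon)+\eta(|\epsilon'|)$, and $K$ is the ladder rung, present only if the two replica indices of $w$ coincide. A diffuson conserves $\omega=\epsilon-\epsilon'$ and is a function of $x=\epsilon\in(0,\omega)$. Its rung is the integral kernel
\begin{equation}
K(x,x')=\Gamma+c\,\chi(x-x')+d\,\chi(\omega).
\label{KD}
\end{equation}
The exchange term has $c=-1$ in the $n_v^2$ spin singlet channels and $c=1/3$ in the $3n_v^2$ spin triplet channels. The direct term has $d=2kn_v/3$ for the three components of the total spin, and $d=0$ otherwise. A Cooperon conserves $\epsilon+\epsilon'=\pm\omega$ and is a function of $y=\min(\epsilon,|\epsilon'|)>0$. In case (A) its rung is
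\begin{equation}
K(y,y')=c\,[\chi(y-y')\pm\chi(\omega+y+y')],
\label{KC}
\end{equation}
with $c=1$ and the upper sign for the singlet, and $c=-1/3$ and the lower sign for the three triplets. As a check, the elastic parts of these rungs give the familiar masses $0$ and $4/3\tau_s$ for diffusons, and $2/\tau_s$ and $2/3\tau_s$ for Cooperons.

Two properties will be essential. First, $\sum c=0$ over the diffusons and also over the Cooperons. Second, $M\ge0$ in every channel. For spin singlet diffusons, this follows from $\Gamma\ge-1$ and
\begin{multline}
\langle f|M|f\rangle=\omega\|f\|^2+\Gamma\Big|\int f\Big|^2\\
+\frac12\iint\chi(x-x')\,|f(x)-f(x')|^2 .
\label{pos}
\end{multline}
For triplet diffusons and the singlet Cooperon, the terms containing $\chi$ are positive kernels, since the Fourier transform of Eq.~(\ref{chi}) is positive. For triplet Cooperons, $-K$ has nonnegative entries and row integrals at most $E/3$, so that $M\ge2E/3$.

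Now apply a vector potential $A=2A_0\cos\Omega t$, in imaginary time and in one replica. The effective action per unit area is $\sigma(i\Omega)\Omega A_0^2/T$. The potential enters only through $\nabla Q\to\nabla Q-i[A,Q]$. Split it into parts $A_\parallel$ and $A_\perp$ that commute and anticommute with $\Lambda$. To second order in $W$, the gradient term acquires
\begin{equation}
D\,w^\dagger(V^2-2q_xV-B)\,w-D\,{\rm Tr}(A_\perp W)^2 ,
\end{equation}
where $Vw=[A_\parallel,w]$ and $B=A_0^2[\theta(\Omega-\epsilon)+\theta(\Omega-|\epsilon'|)]$. The last term involves only Cooperons with all frequencies below $\Omega$. Its logarithmic part is weak localization, cut off at $u\sim\eta(\Omega)$, and it adds $d\ln\eta/d\ln\omega$ to $\beta$ in case (A).

We average the other terms using $R=(u+M)^{-1}$ and $\sum_q=\int du/4\pi D$. They give
\[
\frac1{4\pi}\int du\,[{\rm Tr}(V^2-B)R-u\,{\rm Tr}\,VRVR].
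\]
The replica limit subtracts the same expression at $K=0$. Integrating ${\rm Tr}\,V^2R$ by parts~\cite{coulomb}, we obtain
\begin{equation}
\delta\sigma=\frac{T}{4\pi\Omega A_0^2}\int_0^\infty\! du\,
\Big[\frac u2\|[V,R]\|^2-{\rm Tr}\,BR\Big]^{K}_{K=0},
\label{loop}
\end{equation}
where $\|\cdot\|$ is the Hilbert-Schmidt norm.

Equation~(\ref{loop}) simplifies because a local interaction commutes with $V$ except at the ends of the frequency interval. Write $V=V_++V_+^\dagger$, where $V_+$ raises $\omega$ by $\Omega$. For diffusons, $(V_+f)(x)=A_0[f(x-\Omega)-f(x)]$, with $f$ extended by zero. For the exchange rung,
\begin{multline}
[K,V_+](x,x')=A_0c\,[\theta(\Omega-x)\chi(x-\Omega-x')\\
-\theta(x-\omega)\chi(x-x')],
\label{comm}
\end{multline}
and the constant rungs give the same expression with $c\chi$ replaced by the constant. The commutator is therefore confined to two strips of width $\Omega$. For Cooperons, $(V_+f)(y)=A_0[f(y)+f(y+\Omega)]$, and there is one such strip for each sign of the pair frequency.

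Take first $a<1/2$, so that $\chi$ is square integrable at small $\nu$, and let $T,\Omega\ll\omega$. On a function supported in a strip, $R$ acts as the number $G=[u+\eta(\omega)]^{-1}$. Define $\kappa(x)=K(x,0)$ and $t(u)=\langle\kappa|R|\kappa\rangle-K(0,0)$. Since $[V,R]=-R[V,M]R$, each channel contributes, at a given $\omega$,
\begin{align*}
\|[V,R]\|^2&\to4\Omega A_0^2G^2\langle\kappa|R^2|\kappa\rangle=-4\Omega A_0^2G^2t'(u),\\
{\rm Tr}\,BR&\to2\Omega A_0^2G^2t(u).
\end{align*}
The singular term $c\chi(0)$ in $K(0,0)$ multiplies the same function in every channel, and it cancels because $\sum c=0$. The omitted terms, including those from $[V,E]=O(\Omega\chi)$, are controlled by $\int_0^\Omega\chi^2/\int_0^\omega\chi^2$. They vanish as a power of $\Omega/\omega$ and carry no logarithm. The temperature and $\Omega$ thus only supply the lower limit in Eq.~(\ref{beta}). One more integration by parts gives the contribution of a channel to the slope,
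\begin{gather}
\beta_{\rm ch}=\omega\int_0^\infty\! du\,uG^3t(u)=-\frac{\omega K(0,0)}{2\eta(\omega)}+P,
\label{slope}\\
P=\omega\int_0^\infty\! du\,uG^3\langle\kappa|R|\kappa\rangle\ge0 .
\label{P}
\end{gather}
Hence only the term of first order in $K$ can be metallic. All higher orders together are localizing. For $\chi=0$, Eq.~(\ref{slope}) gives the standard result~\cite{Fink,CCLM}
\[
\beta_{\rm ch}=-h(\Gamma),\qquad h(\Gamma)=(1+1/\Gamma)\ln(1+\Gamma)-1 .
\]
For a constant Cooper rung it gives the known term linear in the screened Cooper amplitude~\cite{BGM}.

The first-order terms can be summed exactly. The sum of $K(0,0)$ over diffusons is $(4n_v^2-1)\gamma-1+2kn_v\chi(\omega)$. The sum over Cooperons in case (A) is $2\chi(\omega)$, which cancels the part $\omega\chi/\eta$ of weak localization. In both cases,
\begin{equation}
\beta=\sum_{\rm ch}P-kn_v\frac{\omega\chi(\omega)}{\eta(\omega)}+O\Big(\frac{\omega}{\eta(\omega)}\Big).
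\label{sum}
\end{equation}
If $\chi$ is unbounded, $\omega/\eta\to0$ for every $n_m>0$, and $\gamma$ drops out. Measure frequencies in units of $\omega$, and $u$ and $M$ in units of $\eta(\omega)$. Then, as $\omega\to0$, $\eta(x)\to x^p$ and $\chi(x)\to p|x|^{p-1}$, with $p=1-a\in(1/2,1]$. The negative term in Eq.~(\ref{sum}) tends to $-kn_vp$. Increasing $k$ adds a positive operator to $M$, which lowers $R$ and hence $\beta$. It is therefore enough to treat $k=1$.

We bound $P$ variationally. For any normalized $f$ with $m=\langle f|M|f\rangle$, the Cauchy-Schwarz inequality gives $\langle\kappa|R|\kappa\rangle\ge\langle\kappa|f\rangle^2/(u+m)$. Thus
\begin{equation}
P\ge\langle\kappa|f\rangle^2\!\int_0^\infty\!\frac{u\,du}{(1+u)^3(u+m)}
\ge\frac{\langle\kappa|f\rangle^2}{3(1+m)} .
\label{var}
\end{equation}
The last step is Jensen's inequality with the weight $u(1+u)^{-4}$, which has total mass $1/6$ and gives $1/(1+u)$ the mean $1/2$. We choose $f=1$ on $(0,1)$ in every channel.

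For the $n_v^2$ spin singlet diffusons, Eq.~(\ref{pos}) gives $m=0$, and $\langle\kappa|f\rangle=-1$. The integral in Eq.~(\ref{var}) then yields $P\ge1/2$ for each. For triplet diffusons,
\[
\langle\kappa|f\rangle=\frac13+dp,\qquad m=\frac{8}{3(1+p)}+dp .
\]
Since $m$ is convex in $p$, its values at $p=1/2$ and $p=1$ show that $m\le16/9$, $19/9$, and $8/3$ for $d=0$, $2/3$, and $4/3$, respectively. For the singlet Cooperon,
\[
\langle\kappa|f\rangle=2^p,\qquad m=\frac{3+3^{1+p}-2^{1+p}}{1+p}\le4 .
\]
The inequality holds because $3^{1+p}-2^{1+p}$ is convex and equals $1+4p$ at $p=0$ and $p=1$. Dropping the remaining nonnegative terms, we find
\begin{align}
\liminf\beta&\ge\frac12-p+\frac{(1+2p)^2}{28}+\frac{4^p}{15}&&\text{(A)},\\
\liminf\beta&\ge2-2p+\frac{(1+4p)^2}{33}+\frac3{25}&&\text{(B, $n_v=2$)}.
\end{align}
The derivatives of the right-hand sides are at most $-1+3/7+(4\ln4)/15$ and $-2+40/33$, both negative. The minima are therefore at $p=1$, where they equal $37/420$ and $724/825>0.87$. For $n_v\ge3$ the spin singlets alone give $n_v^2/2-n_v\ge3/2$. This establishes (i).

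For $a>1/2$, the norm of $\kappa$ diverges at $T=0$, and we return to Eq.~(\ref{loop}) at finite $T$. The most singular terms have $\omega\gg T$ and contain two exchange rungs with transfers $\nu\sim T$, next to an end of the interval. Terms with one such rung cancel because $\sum c=0$, and each further one costs a factor $(T/\omega)^{1-a}$. Counting Matsubara frequencies in Eq.~(\ref{comm}) gives, for each strip,
\[
\|[K,V_+]\|^2=A_0^2c^2X,\qquad {\rm Tr}\,BK^2=A_0^2c^2(\Omega Y-X),
\]
where
\[
X=2\pi T\sum_{\nu>0}\min(\nu,\Omega)\chi^2(\nu),\qquad Y=2\pi T\sum_{\nu}\chi^2(\nu).
\]
Using $\int uG^4du=1/6\eta^2$ and $\int G^3du=1/2\eta^2$, we obtain
\begin{equation}
\delta\sigma=\frac{C}{4\pi^2}\Big(\frac{2X}{3\Omega}-\frac Y2\Big)\int_0^\infty\frac{d\omega}{\eta^2(\omega)} .
\label{sing}
\end{equation}
Here $C=\sum c^2$ equals $8/3$ in case (A) and $4n_v^2/3$ in case (B). The integral converges for $a>1/2$. It is dominated by $\omega\sim T_0\gg T$, which justifies the expansion.

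To take the dc limit, write
\[
X=2\pi T\sum_{\nu>0}\nu\,[\chi^2(\nu)-\chi^2(\nu+\Omega)].
\]
This is analytic for ${\rm Re}\,\Omega>0$, and $X/\Omega\to-\pi T\sum_\nu\nu\,\partial_\nu\chi^2$ as $\Omega\to0$. By Eq.~(\ref{chi}), the Fourier transform $g(t)$ of $\chi^2$ is a convolution of two even functions that decrease with $|t|$, so it has the same property. The transform of $\partial_\nu(\nu\chi^2)$ is then $-tg'(t)\ge0$. Poisson summation gives $\sum_\nu\partial_\nu(\nu\chi^2)\ge0$, that is, $X/\Omega\le Y/2$. An extra elastic term at $\nu=0$ only increases $Y$. Therefore
\begin{equation}
\delta\sigma\le-\frac{CY}{24\pi^2}\int_0^\infty\frac{d\omega}{\eta^2(\omega)}<0 .
\end{equation}
Both $X/\Omega$ and $Y$ scale as $T_0^{2a}T^{1-2a}$, and the integral scales as $1/T_0$. At $a=1/2$ the sums are cut off at $\nu\sim\omega$ and grow as $\ln(\omega/T)$, which produces the squared logarithm. This establishes (ii).

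If $\chi(0)=\lambda\propto n_m$ is finite, the rungs become constant at low frequency and $\eta=(1+\lambda)\omega$. The induced Cooper amplitude in case (A) is repulsive and is screened logarithmically to zero. Each diffuson contributes $-h[(\Gamma+(c+d)\lambda)/(1+\lambda)]$. The slope is continuous in $\lambda$, and it equals its value without moments at $\lambda=0$. This establishes (iii). In case (A) with $k=1$, for example,
\begin{equation}
\beta=2-3h\Big(\frac{\gamma+\lambda}{1+\lambda}\Big),\qquad
\lambda_c=\frac{\gamma-\gamma^*}{\gamma^*-1},
\label{thr}
\end{equation}
where $h(\gamma^*)=2/3$, or $\gamma^*\approx2.08$. A system with $\gamma>\gamma^*$ keeps its metallic slope precisely when $\lambda<\lambda_c$.

The same formulas, with $\lambda\to\chi(\omega)$, apply to a logarithmic divergence. For $k=1$ they give the universal limiting slopes $5-6\ln2\approx0.84$ in case (A), and $16-\frac{24}{5}\ln\frac83-36\ln\frac43\approx0.94$ for two valleys in case (B). The spin flip rate is then negligible compared with $\eta(T)$, so the triplet modes are not removed. Instead, the moments increase the mass of the electrons, while Eq.~(\ref{pos}) shows that they leave the uniform valley modes unchanged. The effective amplitude of those modes tends to $-1$, and they become localizing. This is why fluctuating moments reverse the slope in a two-valley system where static ones cannot.

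When the system is metallic without moments, (i) and (ii) imply a maximum in $\sigma(T)$ for every $n_m>0$. For a pure power law, $T_0$ is the only scale in $d\sigma/d\ln T$, and $T_0^a\propto n_m$. Hence $T_m\propto n_m^{1/a}$. For $\chi=\lambda_1\ln(\Delta/\nu)$ with small $\lambda_1\propto n_m$, Eq.~(\ref{thr}) gives $T_m\sim\Delta\exp(-\lambda_c/\lambda_1)$. A saturating susceptibility makes $T_m$ vanish at a nonzero $n_m$. Measurements of $T_m(n_m)$ can distinguish these cases.

The limit $T\to0$ has been taken in the first-order term, which describes $\sigma$ while the quantum corrections are small. The moments also add to the Drude scattering rate, but this is negligible when $\tau\eta(T)\ll e^2/h\sigma$. We have taken $\chi$ as given, and have not addressed freezing of the moments or strong disorder. In particular, the $T^2$ law observed near the transition~\cite{FPW,novel} is outside this theory. The restriction to cases (A) and (B) also matters. One valley without Cooperons has $\beta\to4-6\ln2<0$ for $a=0$ and $k=1$. Two unmixed valleys in zero field acquire an attraction in the spin triplet, valley singlet Cooper channel. If instead the valleys are strongly mixed by disorder, the model becomes case (A) with $k=2$. There our results give an insulating slope for $a=0$, where $\beta\to2-3h(5/3)\approx0.29$, and for $a\ge1/2$, but not in between.

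In summary, for a weakly disordered 2D system in cases (A) and (B), an arbitrarily small concentration of fluctuating moments suppresses the metallic behavior if their local susceptibility diverges, and a finite concentration is needed if it saturates. In the first situation, no strength of the electron-electron interaction can prevent the suppression.

\begin{thebibliography}{99}
\bibitem{review} E. Abrahams, S. V. Kravchenko, and M. P. Sarachik, Rev. Mod. Phys. {\bf 73}, 251 (2001); S. V. Kravchenko, V. M. Pudalov, and A. A. Shashkin, arXiv:2611.08677.
\bibitem{AA} B. L. Altshuler and A. G. Aronov, in {\em Electron-Electron Interactions in Disordered Systems}, edited by A. L. Efros and M. Pollak (Elsevier, Amsterdam, 1985).
\bibitem{Fink} A. M. Finkel'stein, Sov. Phys. JETP {\bf 57}, 97 (1983); {\bf 59}, 212 (1984).
\bibitem{CCLM} C. Castellani, C. Di Castro, P. A. Lee, and M. Ma, Phys. Rev. B {\bf 30}, 527 (1984).
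\bibitem{PF} A. Punnoose and A. M. Finkel'stein, Phys. Rev. Lett. {\bf 88}, 016802 (2002).
\bibitem{FPW} X. G. Feng, D. Popovi\'c, and S. Washburn, Phys. Rev. Lett. {\bf 83}, 368 (1999); arXiv:cond-mat/9902036.
\bibitem{static} The standard counting of massless modes gives $\beta=1-3h(\gamma)$ in the notation introduced below. This changes sign at $\gamma\approx0.83$.
\bibitem{Sachdev} S. Sachdev, Phys. Rev. B {\bf 39}, 5297 (1989).
\bibitem{Micklitz} T. Micklitz, A. Altland, T. A. Costi, and A. Rosch, Phys. Rev. Lett. {\bf 96}, 226601 (2006).
\bibitem{pert} F. J. Ohkawa, H. Fukuyama, and K. Yosida, J. Phys. Soc. Jpn. {\bf 52}, 1701 (1983); M. G. Vavilov, L. I. Glazman, and A. I. Larkin, Phys. Rev. B {\bf 68}, 075119 (2003).
\bibitem{BR} I. S. Burmistrov and E. V. Repin, Phys. Rev. B {\bf 98}, 045414 (2018); arXiv:1804.04695.
\bibitem{bosons} P. A. Nosov, I. S. Burmistrov, and S. Raghu, Phys. Rev. Lett. {\bf 125}, 256604 (2020); T. C. Wu, Y. Liao, and M. S. Foster, Phys. Rev. B {\bf 106}, 155108 (2022).
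\bibitem{ZFM} X. Zhang, M. S. Foster, and M. M\"uller, arXiv:2608.28739.
\bibitem{BL} R. N. Bhatt and P. A. Lee, Phys. Rev. Lett. {\bf 48}, 344 (1982).
\bibitem{TDM} D. Tanaskovi\'c, V. Dobrosavljevi\'c, and E. Miranda, Phys. Rev. Lett. {\bf 95}, 167204 (2005).
\bibitem{replica} The moments are dynamical and paramagnetic, so each replica carries its own copy of them. The magnetic term therefore does not mix replicas, unlike that of Ref.~\cite{BR}.
\bibitem{coulomb} In the charge channel, $\Gamma\to-1$ is taken from above after the integrations by parts. Equation~(\ref{slope}) is finite in this limit.
\bibitem{BGM} I. S. Burmistrov, I. V. Gornyi, and A. D. Mirlin, Phys. Rev. B {\bf 92}, 014506 (2015), Eq.~(18).
\bibitem{novel} X. G. Feng, D. Popovi\'c, S. Washburn, and V. Dobrosavljevi\'c, Phys. Rev. Lett. {\bf 86}, 2625 (2001).
\end{thebibliography}
\end{document}
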